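# A short proof of the Li–Liu theorem on Chow groups and $L$-derivatives for unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu extended their theorem on Chow groups and central $L$-derivatives to ramified CM extensions, and to arbitrary tempered components at split places. Their extension rests on a Kudla–Rapoport formula at ramified places and a vanishing theorem for the cohomology of integral models with Drinfeld level. We give a much shorter proof. We deduce the Kudla–Rapoport formula from a recursion along isotropic vectors, in which no horizontal cycles occur. We replace the vanishing theorem by an explicit choice of test functions.

## 1. Introduction

### 1.1. The theorem

Let $E/F$ be a CM extension with $F\ne\mathbb Q$. The words split, inert and ramified, applied to finite places of $F$, refer to $E/F$. Assume that the 2-adic places are split and that every ramified place is unramified over $\mathbb Q$. Let $\heartsuit$ be the set of split or inert $v$ such that, for each ramified $v'$ of the same residue characteristic, the compositum of $F_v$ and the Galois closure of $E_{v'}$ is unramified over $F_v$.

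Put $n=2r$ and $G=\mathrm U(r,r)$, and write $\mathbb A$ for the adèles of $F$. Let $\pi$ be a cuspidal representation of $G(\mathbb A)$, tempered at all finite places, satisfying the following conditions.

- At archimedean $v$, $\pi_v$ is the holomorphic discrete series of Harish-Chandra parameter $\{\frac{n-1}2,\dots,\frac{1-n}2\}$.
- At ramified $v$, $\pi_v$ has a nonzero vector fixed by the stabilizer of $O_{E_v}^n$.
- At inert $v$, $\pi_v$ is unramified or almost unramified. The set $S$ of places of the second kind lies in $\heartsuit$, and its members are unramified over $\mathbb Q$.
- The set $R_\pi$ of split places where $\pi_v$ is ramified lies in $\heartsuit$.
- The number $r[F:\mathbb Q]+|S|$ is odd.

Let $V$ be the totally positive definite hermitian space of rank $n$ over $\mathbb A_E$ that is nonsplit at exactly the finite places in $S$. It is incoherent. Put $H=\mathrm U(V)$, and let $X_K$ be the associated Shimura varieties over $E$. Fix lattices $\Lambda_v$, self-dual for $v\notin S$ and almost self-dual for $v\in S$.

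For a finite set $R\supseteq R_\pi$ of finite places, let $K^R$ be the stabilizer of $\prod_{v\notin R}\Lambda_v$, and let $\mathbb T^R$ be its Hecke algebra over $\overline{\mathbb Q}$. It acts on the $K^R$-fixed vectors in the theta lift of $\pi_f$ by a character $\chi_\pi$. Put $\mathfrak m=\ker\chi_\pi$.

**Theorem 1** ([LL2, Theorems 1.4 and 1.5]). *Assume [LL1, Hypothesis 6.6], which describes the Galois representation in the $\pi$-part of the middle cohomology of $X_K$.*

**(A)** *If $L'(\frac12,\pi)\neq0$, and $R\supseteq R_\pi$ contains at least two split places of $\heartsuit$, then*
$$\varinjlim_{K_R}\big(\mathrm{CH}^r(X_{K_RK^R})^0_{\overline{\mathbb Q}}\big)_{\mathfrak m}\neq0 .$$

**(B)** *Assume also that Kudla's generating series of codimension $r$ is modular, so that the arithmetic theta lifts $\Theta_\phi(\varphi)$ are defined. Let $\phi_1,\phi_2\in\mathcal S(V_f^r)$ and $\varphi_1,\varphi_2\in\pi$ be factorizable, with archimedean components of $\varphi_1,\varphi_2$ of lowest weight and inner product $1$. Then*
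$$\langle\Theta_{\phi_1}(\varphi_1),\Theta_{\phi_2}(\varphi_2)\rangle^\natural=\frac{L'(\frac12,\pi)}{b_{2r}(0)}\,C_r^{[F:\mathbb Q]}\prod_{v<\infty}\mathfrak Z_v^\natural(\bar\varphi_{1v},\varphi_{2v},\phi_{1v}\otimes\bar\phi_{2v}).$$
*If $L'(\frac12,\pi)\ne0$, the theta lift of $\pi_f$ embeds in $\varinjlim_K\mathrm{CH}^r(X_K)^0_{\mathbb C}$.*

The normalized height, the normalized doubling integrals $\mathfrak Z_v^\natural$ and the nonzero constants $b_{2r}(0)$ and $C_r$ are those of [LL1].

### 1.2. Previous work

Li and Liu [LL1] proved Theorem 1 when there are no ramified places and $\pi_v$ is a principal series at split places. They used the Kudla–Rapoport formula of Li and Zhang [LZ]. In [LL2] they obtained the general case by adding two results.

The first is a Kudla–Rapoport formula at ramified places, Theorem 2 below. Its proof splits both sides into horizontal and vertical parts. It uses quasi-canonical liftings, the Bruhat–Tits stratification, Tate classes on Deligne–Lusztig varieties, a long lattice count, an induction with many cases, and a comparison of moduli spaces by displays.

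The second is the vanishing of a localized cohomology group of integral models with Drinfeld level. Its proof uses the stable trace formula for Igusa varieties.

Later work treats other levels [HLSY, Yao, Luo]. Chi [Chi] extends Theorem 1 to further ramified components by building on [LL2], and discusses the present status of the two hypotheses. I know of no other proof of Theorem 1.

### 1.3. What is new

The statements are due to Li and Liu. Like [LL2], we start from the global framework of [LL1]. We use no result of [LL2].

1. **Ramified places (§§3–5).** As in [LZ], we fix a lattice of rank $n-1$ and vary the last vector. But we take this lattice to be *degenerate*. Its special cycle then has no horizontal part. Both sides satisfy two linear relations for formal reasons, and these relations reduce the formula to rank two in a few lines. None of the tools listed above is needed.
2. **Split places (§6).** We give test functions whose cycles have disjoint closures, one of which has zero class by symmetry. No trace formula is needed.
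3. **Hecke operators at ramified places (§7).** Witt's theorem replaces the study of the spherical module in the Weil representation.

We do not reprove two by-products of [LL2] that are not part of Theorem 1. One is the vanishing theorem itself, with the ensuing remark on omitting Hypothesis 6.6 when $S=\emptyset$. The other is the version of Theorem 2 for relative Rapoport–Zink spaces.

## 2. The quoted global framework

Until §7, $R\supseteq R_\pi$ consists of at least two split places of $\heartsuit$. Put $\phi_v^0=1_{\Lambda_v^r}$. Write $Z_T(g,\phi)$ for the $T$-th term of Kudla's generating series.

**(Q1) Local doubling** [LL1, §3]. For finite $v$, the $H(F_v)$-module
$$\Theta_v=(\mathcal S(V_v^r)\otimes\bar\pi_v)_{G(F_v)}$$
is zero or irreducible admissible. The integral $\mathfrak Z^\natural_v$ is an invariant sesquilinear form on $\Theta_v$. It is a nonzero multiple of
$$\int_{G(F_v)}\overline{\langle g\varphi_1,\varphi_2\rangle}\,\langle g\phi_1,\phi_2\rangle\,dg .$$
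For $v\notin R$ it is nonzero on the new vector of $\pi_v$ and $\phi_v^0$.

At ramified $v$ this last fact is Shimura's computation ([Sh1, §16], [Sh2, Theorem 19.8]). If $\alpha_i$ are the Satake parameters and $q=q_v$, the integral equals
$$\prod_{i=1}^r\frac{1-q^{-2i}}{(1-\alpha_iq^{-1/2})(1-\alpha_i^{-1}q^{-1/2})}.$$
There $\Theta_v$ has the same Satake parameters as $\pi_v$, by Kudla's theorem on supercuspidal supports [MVW, Ch. 3].

**(Q2) Hecke operators** ([MVW, Ch. 5], [Liu2]). For split or inert $v\notin R$, the Hecke translates of $\phi_v^0$ lie in the span of its $G(F_v)$-translates.

**(Q3) Global doubling** [LL1, §3]. The integral of a Siegel Eisenstein series $E(s,(g_1,g_2))$ against $\bar\varphi_1(g_1)\varphi_2(g_2)$ is $L(s+\frac12,\pi)/b_{2r}(s)$ times the product of the normalized local integrals. With Gaussians at infinity, each archimedean factor is $C_r$ at $s=0$.

**(Q4) Local heights** [LL1, §§6–11]. Let $\ell$ be unramified in $E$ and not below $R\cup S$. Suppose that $\phi_{iv}=\phi_v^0$ for $v\notin R$. Suppose that for $v\in R$ the Gram matrix is invertible on the support of $\phi_{1v}\otimes\bar\phi_{2v}$. Then there are $s_1,s_2\in\mathbb T^R\setminus\mathfrak m$, supported at split places, such that the following holds after replacing $\phi_i$ by $s_i\phi_i$.

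For $g_i\in G(\mathbb A^R)$, the cycles $Z_{T_i}(g_i,\phi_i)$ are disjoint, homologically trivial, and in the domain of Beilinson's $\ell$-adic height pairing. Let $I_w$ be the contribution of a place $w$ of $E$ to their normalized height. The $(T_1,T_2)$-th Fourier coefficient of $E'(0,(g_1,g_2),\phi_1\otimes\bar\phi_2)$ is a sum $\sum\mathfrak E_w$ over nonsplit $w$, where $\mathfrak E_w$ collects the terms differentiated at $w$. Then:

- $I_w=0$ for split $w$ not above $R$ (Proposition 7.1).
- $I_w=\mathfrak E_w$ for inert $w$ not above $S$ (Proposition 8.1).
- For $w$ above $S$, $I_w-\mathfrak E_w$ is a constant times the corresponding coefficient of a Siegel Eisenstein series at $s=0$ (Proposition 9.1).
- For archimedean $w$, $I_w$ and $\mathfrak E_w$ agree after summing over $T_1$ and integrating $g_1$ against $\bar\varphi_1$ over a fundamental domain. Both sides converge absolutely (Proposition 10.1 and §11).

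The first three items are stated in [LL1] when no place of the same residue characteristic as $w$ is ramified. That condition serves only to write down the moduli problem at the other such places $v'$. At a ramified $v'$ one uses the moduli problem of [RSZ], whose local model there is trivial [RSZ, Appendix B]. The place then enters only through the discrete set $H(F_{v'})/K_{v'}$, as an inert $v'$ does, and the proofs are unchanged. The same adjustment is made in [LL2].

It remains to treat ramified places and places above $R$.

## 3. A uniqueness theorem

In §§3–5, $\mathsf E/\mathsf F$ is the completion of $E/F$ at a ramified place $v$. Its residue field $k$ has odd characteristic $p$ and order $q$. Put $O=O_{\mathsf E}$, and choose a uniformizer with $\bar\varpi=-\varpi$. The additive character $\psi$ has conductor $O_{\mathsf F}$. Fourier transforms use $\psi(\operatorname{tr}(x,y))$, and $Q(x)=(x,x)$.

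The dual of a lattice is $L^\vee=\{x:(x,L)\subset\varpi^{-1}O\}$. We call $L$ *integral* if $L\subset L^\vee$, or equivalently $Q(L)\subset O_{\mathsf F}$. Then $\varpi(\,,)$ induces an alternating form on $L/\varpi L$. The dimension of its radical is the *type* of $L$.

Let $\mathsf H$ be the self-dual hyperbolic plane. An integral lattice can be written $\mathsf H^j\perp M$, where $(M,M)\subset O$ and the rank of $M$ is the type. Let $\mathbb V$ be the nonsplit space of dimension $n$. Its integral lattices have even positive type. In this section $n\ge4$.

### 3.1. Two relations

On the Schwartz space of a hermitian space of even dimension $N$, the Weil representation of $\mathrm{SL}_2(\mathsf F)$ is given by
$$\mathbf n(\beta)\phi=\psi(\beta Q)\phi,\qquad \mathbf m(\beta)\phi(x)=|\beta|^N\phi(\beta x),\qquad \widehat{\bar{\mathbf n}(\gamma)\phi}=\psi(-\gamma Q)\hat\phi .$$
Call $\phi$ *spherical* if $\mathrm{SL}_2(O_{\mathsf F})$ fixes it. The characteristic function of a self-dual lattice is spherical.

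**Lemma 3.1.** *Let $\phi$ be spherical on $V_0\perp(\mathsf Ee\oplus\mathsf Ee')\perp V_1$. Here $e,e'$ are isotropic, $(e,e')=1$, $\dim V_0$ is even and $\dim V_1=2s$. Define functions on $V_0$ by*
$$\phi_{b,\beta}(y)=\int_{\mathsf E\times V_1}(\mathbf n(\beta)\phi)(y+ae+be'+z)\,da\,dz .$$
*Then $\widehat{\phi_{b,0}}$ is supported on $\{Q\in O_{\mathsf F}\}$, and for $|\beta|>1$,*
$$\phi_{b,\beta}=|\beta|^{-2s}\,\bar{\mathbf n}(\beta^{-1})\mathbf m(\beta)\,\phi_{\beta b,0}.$$

*Proof.* Under Fourier transform, integration over $\mathsf Ee+V_1$ becomes restriction to its orthogonal complement $V_0+\mathsf Ee$. There $Q(y+ae)=Q(y)$. This proves the first claim, and shows that the integration commutes with $\bar{\mathbf n}(\gamma)$.

For $|\beta|>1$ we have $\mathbf n(\beta)\in\bar{\mathbf n}(\beta^{-1})\mathbf m(\beta)\mathrm{SL}_2(O_{\mathsf F})$. Rescaling $a$ and $z$ contributes $|\beta|^{-2-4s}$. The normalizations of $\mathbf m(\beta)$ on the two spaces differ by $|\beta|^{2+2s}$. ∎

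Now choose a decomposition $\mathbb V=V_0\perp(\mathsf Ee\oplus\mathsf Ee')$ of this kind and a lattice $L_0\subset V_0$. Put $L^\flat=L_0\oplus Oe$, a lattice in the degenerate hyperplane $e^\perp$. For $y\in V_0$, $b\in\mathsf E^\times$ and $t\in\mathsf F$, put
$$L(y,b,t)=L^\flat+Ox,\qquad x=y+ae+be',\quad Q(x)=t .$$
Its isometry class does not depend on the choice of $a$. Its Gram determinant is $-b\bar b\det L_0$, *which does not depend on $y$ or $t$*.

Let $\Phi$ be an isometry-invariant function on the lattices of $\mathbb V$ that vanishes on nonintegral lattices. Define Schwartz functions on $V_0$ by
$$\Phi_{b,\beta}(y)=\int_{\mathsf F}\Phi(L(y,b,t))\,\psi(\beta t)\,dt .$$
Call $\Phi$ **harmonic** if, for all the choices above:

- **(H1)** $\Phi_{b,\beta}=\bar{\mathbf n}(\beta^{-1})\mathbf m(\beta)\Phi_{\beta b,0}$ whenever $|\beta|>1$;
- **(H2)** $\widehat{\Phi_{b,0}}$ is supported on $\{Q\in O_{\mathsf F}\}$.

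### 3.2. Uniqueness

**Proposition 3.2.** *A harmonic function that vanishes on lattices of type 2 is zero.*

*Proof.* Suppose not. Among lattices with $\Phi(L)\ne0$, take one whose determinant has least valuation and, subject to this, whose type is least. Write $L=\mathsf H^j\perp M$ with $(M,M)\subset O$. Then $M$ has rank at least $4$.

Hermitian spaces of dimension at least $3$ are isotropic. For a primitive isotropic $e\in M$, write $M\cap e^\perp=M_0\oplus Oe$ and $M=M_0\oplus Oe\oplus Ox$. This presents $L$ as $L(y,b,t)$ with $L_0=\mathsf H^j\perp M_0$. By minimality of the determinant, $\Phi_{\beta b,0}=0$ for $|\beta|>1$. So (H1) gives:
$$\Phi(L(y,b,t))\ \text{ is independent of } t\in O_{\mathsf F}. \tag{3.1}$$
Changing $t$ to $1$ preserves determinant and type. We may therefore assume that $M$ contains a vector $z$ with $Q(z)$ a unit.

Now $M=Oz\perp M'$, and $M'$ has rank at least $3$. Repeat the construction with $e\in M'$ and $z\in M_0$. By (3.1), $\Phi_{b,0}\neq0$.

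If $(y',z)\notin O$, then $L(y',b,t')$ is nonintegral or has smaller type than $L$. Hence $\Phi_{b,0}$ is supported on $\{y':(y',z)\in O\}$, and its Fourier transform is invariant under translation by $\varpi^{-1}z$. Take $\xi$ in the support of that transform. By (H2),
$$2Q(\varpi^{-1}z)=Q(\xi+\varpi^{-1}z)+Q(\xi-\varpi^{-1}z)-2Q(\xi)\in O_{\mathsf F}.$$
This contradicts the choice of $z$. ∎

## 4. Local densities

For an integer $s\ge0$, push the Haar probability measure on $(\mathsf H^{r+s})^n$ forward by the Gram map. Let $\alpha_s(L)$ be the density of the result at a Gram matrix $T$ of $L$. The reference Haar measure gives mass $1$ to the integral Gram matrices.

It is standard that $\alpha_s(L)$ is a polynomial in $q^{-s}$. Up to a constant independent of $s$ and $T$, it is the Whittaker integral $W_{T,v}(s)$ of $1_{\Lambda_v^n}$ ([Sh1, §13], [KR, §10]). For $L\subset\mathbb V$ we have $\alpha_0(L)=0$. Put
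$$\partial\mathrm{Den}(L)=\frac{1}{\alpha_0(\mathsf H^r)\log q}\,\frac{d}{ds}\Big|_{s=0}\alpha_s(L).$$
Let $\nu(L)$ be the number of integral lattices containing $L$.

**Proposition 4.1.** *If $n\geq4$, then $\partial\mathrm{Den}$ is harmonic. If $L$ has type 2, then $\partial\mathrm{Den}(L)=2\nu(L)$.*

*Proof.* Compute $\alpha_s(L(y,b,t))$ by first choosing an isometric injection $j:L^\flat\to\mathsf H^{r+s}$ and then the last vector. Each $j$ gives a decomposition of the ambient space as in Lemma 3.1, with $\dim V_1=2s$. By Fubini's theorem,
$$(\alpha_s)_{b,\beta}=\int(1_{\mathsf H^{r+s}})_{b,\beta}\,dj ,$$
for a measure $dj$ independent of $b$ and $\beta$. For fixed $b\ne0$, only a compact set of injections contributes.

Thus $\alpha_s$ satisfies (H2), and it satisfies (H1) with an extra factor $|\beta|^{-2s}$. These are polynomial identities in $q^{-s}$. Differentiate at $s=0$. Since $\alpha_0=0$ on lattices of $\mathbb V$, the extra factor contributes nothing. So $\partial\mathrm{Den}$ is harmonic.

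For type 2 we use the usual reduction to primitive densities (cf. [CY]). Call a tuple $x$ in a self-dual lattice $\Lambda$ *primitive* if it is linearly independent modulo $\varpi$. For $i\geq1$, replacing such an $x$ by $x+\varpi^iz$ changes its Gram matrix by a hermitian matrix with entries in $\varpi^{i-1}O$. Modulo $\varpi^i$ the change is a surjective linear function of $z$, since $\Lambda$ is self-dual and $p$ is odd. By successive approximation, the Gram map sends $x+\varpi\Lambda^n$ uniformly onto $T(x)+\mathrm{Herm}_n(O)$.

The primitive density is therefore a normalized count of isometric injections of $L/\varpi L$ into a symplectic space of dimension $2(r+s)$. Choosing a hyperbolic pair in dimension $2i$ contributes $1-q^{-2i}$. In type 2, the two remaining vectors contribute $(1-q^{-2s-2})(1-q^{-2s})$.

Now sort all embeddings of $L$ by their saturation $L'$. The Jacobian is $[L':L]^{-2s}$, and every $L'$ has type 2. Hence
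$$\alpha_s(L)=\prod_{i=s}^{r+s}(1-q^{-2i})\sum_{L'}[L':L]^{-2s},\qquad \alpha_0(\mathsf H^r)=\prod_{i=1}^r(1-q^{-2i}).$$
Differentiating gives $2\nu(L)$. ∎

The next lemma is needed only in §7.

**Lemma 4.2.** *Let $T$ be an invertible hermitian $r\times r$ matrix. On $\{x\in V_v^r:T(x)=T\}$, every $\mathrm U(\Lambda_v)$-invariant Schwartz function agrees with a linear combination of the functions $\phi_v^0(xa)$, $a\in\mathrm{GL}_r(\mathsf E)$.*

*Proof.* Two primitive tuples with the same Gram matrix extend to bases of $\Lambda_v$ with the same Gram matrix. Indeed, apply Witt's theorem modulo $\varpi$, and correct the added vectors by successive approximation as above.

So the orbit of $x$ is determined by the lattice $\{c\in\mathsf E^r:xc\in\Lambda_v\}$, which is integral for $T$. The function $\phi^0_v(xa)$ detects whether this lattice contains $aO^r$. A lattice has finitely many integral overlattices, so Möbius inversion gives the characteristic function of each orbit. ∎

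## 5. Intersection numbers at a ramified place

### 5.1. The moduli space

We recall the integral model of [RSZ, §4] and its uniformization [RZ, Theorem 6.30]. Let $\breve{\mathsf E}$ be the completed maximal unramified extension of $\mathsf E$, with integers $\breve O$. Suppose that $K$ is the stabilizer of the chosen lattice at each nonsplit place above $p$. Then $X_K$ has a smooth projective model $\mathcal X$ over $\breve O$. Its completion along the supersingular locus is
$$\mathrm U(\mathbf V)(F)\backslash\,\mathcal N\times H(\mathbb A_f^v)/K^v .$$
Here $\mathbf V$ is the totally definite space over $E$ that differs from $V$ only at $v$. Thus $\mathbf V_v=\mathbb V$.

The Rapoport–Zink space $\mathcal N$ is formally smooth of relative dimension $n-1$. It classifies $p$-divisible groups $X$ with an $O$-action $\iota$, a compatible polarization with kernel $X[\iota(\varpi)]$, and a framing by a fixed supersingular $\mathbb X$. As $\mathsf F/\mathbb Q_p$ is unramified, $\operatorname{Lie}X$ is a sum of pieces $\operatorname{Lie}_i$ of rank $n$, indexed by the embeddings of $\mathsf F$. The conditions on them are:

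- **(a)** For $i\neq0$, $O$ acts on $\operatorname{Lie}_i$ through a fixed embedding.
- **(b)** On $\operatorname{Lie}_0$, $\iota(\varpi)$ has characteristic polynomial $(T-\varpi)^{n-1}(T+\varpi)$. The operator $\iota(\varpi)-\varpi$ has zero exterior square and vanishes at no point.

By (b), the image of $\iota(\varpi)-\varpi$ is a line subbundle $\mathcal L$ of $\operatorname{Lie}_0$.

Let $X_0$ be the CM $p$-divisible group whose type consists of the embeddings in (a) and the inclusion $O\subset\breve O$. Then $\mathbb V=\operatorname{Hom}_O(X_{0,\bar k},\mathbb X)_{\mathbb Q}$, with form $(x,y)=\varpi^{-2}y^\dagger x$. For $M\subset\mathbb V$, let $Z(M)$, with ideal $I(M)$, be the locus where all elements of $M$ lift to homomorphisms $X_0\to X$. It is empty unless $Q(M)\subset O_{\mathsf F}$.

Let $\phi^v\in\mathcal S(V_f^v)$ be the characteristic function of the chosen lattice at the other nonsplit places above $p$. The special divisor $Z_t(1_{\Lambda_v}\otimes\phi^v)$ extends to $\mathcal X$. Its pullback to $\mathcal N\times\{1\}$ is
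$$\sum_{x\in\mathbf V,\ Q(x)=t}\phi^v(x)\,Z(x). \tag{5.1}$$

We also use these general facts from [RZ, Chs. 2 and 5]. The group $\mathrm U(\mathbb V)$ acts continuously on $\mathcal N$. The irreducible components of $\mathcal N_{\rm red}$ are projective, and loci with bounded framing are quasi-compact. The period map $\mathcal N^{\rm rig}\to\mathbb P^{n-1}$ is étale, and its fibres are isogeny classes.

For a lattice $L\subset\mathbb V$ with basis $x_1,\dots,x_n$, put
$$\mathrm{Int}(L)=\chi\big(\mathcal O_{Z(x_1)}\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}\mathcal O_{Z(x_n)}\big).$$

**Theorem 2.** $\mathrm{Int}(L)=\partial\mathrm{Den}(L)$.

By Propositions 3.2 and 4.1, it suffices to show that $\mathrm{Int}$ is harmonic for $n\ge4$ and equals $2\nu$ in type 2. We first check that it is well defined. Parts (1) and (3) below follow the idea of Howard [How].

**Lemma 5.1.**

1. *For $x\ne0$, $Z(x)$ is a Cartier divisor, possibly empty, with normal bundle $\mathcal L$.*
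2. *If $M$ has rank at least $n-1$, the special fibre of $Z(M)$ is a scheme. If $M$ spans $e^\perp$ with $e$ isotropic, $Z(M)$ is a scheme. If $M$ has rank $n$, $Z(M)$ is a proper scheme.*
3. *$\mathrm{Int}(L)$ does not depend on the basis.*

*Proof.* (1) Let $I=I(M)$. By Grothendieck–Messing theory, $x\in M$ lifts modulo $I^2$ exactly where the induced map $\operatorname{Fil}(X_0)\to\operatorname{Lie}X$ vanishes. By (a), this map is zero on the pieces $i\ne0$. The piece $\operatorname{Fil}_0(X_0)$ is a line, equal to the image of $\iota(\varpi)-\varpi$, so it maps into $\mathcal L$. We obtain an additive obstruction map
$$o:M\to\mathcal L\otimes I/I^2,\qquad o(\varpi x)=-\varpi\,o(x), \tag{5.2}$$
such that $o(x)$ cuts out $Z(x)$ modulo $I^2$.

Take $M=Ox$. By Nakayama's lemma, $I(x)$ is locally principal. A local generator is nonzero, because the étale period map sends $Z(x)^{\rm rig}$ into a hyperplane. Finally, $o(x)$ trivializes $\mathcal L\otimes I/I^2$.

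(2) Let $\mathfrak P\supset I(M)$ be a prime of a completed local ring of $\mathcal N$, which is also a completed local ring of $\mathcal X$. We must show that $\mathfrak P$ lies in the supersingular locus. A basis of $M$ gives linearly independent homomorphisms $X_0\to X$ over the residue field of $\mathfrak P$.

If $p\in\mathfrak P$, they span a supersingular subisocrystal of corank at most one over $\mathsf E$. The quotient is isoclinic, and has slope $\frac12$ by counting dimensions. So $X$ is supersingular.

If $p\notin\mathfrak P$, they embed $M$ isometrically in the self-dual lattice $\operatorname{Hom}_O(T_pX_0,T_pX)$, which spans a split space. But a nondegenerate $n$-dimensional space containing $\mathbb V$ or $e^\perp=V_0\perp\mathsf Ee$ is isometric to $\mathbb V$. So this case does not occur in the last two assertions.

If $M$ has rank $n$, then $X_0^n\to X$ is an isogeny of fixed height on $Z(M)$. The framing is therefore bounded, which gives properness.

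(3) The group $\mathrm{GL}_n(O)$ is generated by changes of two basis vectors $x,y$. So it suffices to show that the Tor sheaves of $\mathcal O_{Z(x)}$ and $\mathcal O_{Z(y)}$ depend only on $I=I(x)+I(y)$. We have $\mathrm{Tor}_0=\mathcal O/I$. Let $J$ be the smallest invertible ideal containing $I$. The local rings are factorial, so $I(x)\cap I(y)=I(x)I(y)J^{-1}$. By (1),
$$\mathrm{Tor}_1=\frac{I(x)\cap I(y)}{I(x)I(y)}\cong\mathcal L^{-2}\otimes J^{-1}\otimes\mathcal O/J .\qquad∎$$

### 5.2. Harmonicity

For a complete integral curve $C\subset\mathcal N_{\rm red}$, put $\phi_C(x)=\deg\mathcal O(Z(x))|_C$ for $x\neq0$, and $\phi_C(0)=\deg\mathcal L|_C$. The next lemma is the "local modularity" of [LZ]. We read it off from global modularity of divisors, in the spirit of [Zh] and [Luo].

**Lemma 5.2.** *The function $\phi_C$ is a spherical Schwartz function on $\mathbb V$.*

*Proof.* Choose a lattice $M\subset\mathbb V$ with $C\subset Z(M)$. Then $C\cap Z(x)$ depends only on $x+M$, and it is empty unless $x\in M^\vee$. If $C\subset Z(x)$, then $\phi_C(x)=\deg\mathcal L|_C$. So $\phi_C$ is a Schwartz function.

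Since $\mathcal X$ is smooth, a line bundle on its generic fibre extends uniquely up to isomorphism. Degree on $C$ therefore defines a linear form on $\mathrm{CH}^1(X_K)$. Apply it to the generating series of special divisors for $1_{\Lambda_v}\otimes\phi^v$. That series is unconditionally modular [Liu1, Theorem 3.5]. We get an automorphic form on $\mathrm{SL}_2(\mathbb A)$, holomorphic of weight $n$ and fixed by $\mathrm{SL}_2(O_{\mathsf F})$.

By (5.1), its nonconstant Fourier coefficients on $\mathrm{SL}_2(F_\infty)$ are those of the theta series of $\mathbf V$ attached to $\phi_C\otimes\phi^v$. The weight is positive, so the constant terms agree too. By strong approximation the two forms are equal.

Hence, for $\kappa\in\mathrm{SL}_2(O_{\mathsf F})$ and all $t$,
$$\sum_{x\in\mathbf V,\ Q(x)=t}(\kappa\phi_C-\phi_C)(x)\,\phi^v(x)=0 .$$
The sum is finite. By shrinking $K$ and the support of $\phi^v$ at a place prime to $p$, we can isolate any one term. So $\kappa\phi_C-\phi_C$ vanishes at every nonzero $x\in\mathbf V$ that lies in the chosen lattices at the other nonsplit places above $p$. These vectors are dense in $\mathbb V$. ∎

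**Proposition 5.3.** *If $n\ge4$, then $\mathrm{Int}$ is harmonic.*

*Proof.* Let $x_1,\dots,x_{n-1}$ be a basis of $L^\flat=L_0\oplus Oe$. We expand the derived intersection in the manner of Stückrad and Vogel.

Let $\mathcal F$ be a coherent sheaf, put $I=I(x_i)$, and let $\mathcal T\subset\mathcal F$ be the $I$-power torsion. In the Grothendieck group with supports, over any quasi-compact open set,
$$[\mathcal F\otimes^{\mathbf L}\mathcal O/I]=[(\mathcal F/\mathcal T)\otimes\mathcal O/I]+(1-[\mathcal L^{-1}])\sum_{a\ge0}[I^a\mathcal T/I^{a+1}\mathcal T].$$
The first operation lowers the Krull dimension of stalks, and the second does not raise it. Start from $\mathcal O_{\mathcal N}$, of dimension $n$, and apply this for $i=1,\dots,n-1$. The result is
$$\sum_j(1-[\mathcal L^{-1}])^j[\mathcal F_j],$$
where $\mathcal F_j$ is a canonically defined coherent sheaf on $Z(L^\flat)$ of dimension at most $j+1$.

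By Lemma 5.1(2), $Z(L^\flat)$ is a scheme. Let $W$ run over the $(j+1)$-dimensional components of the supports of the $\mathcal F_j$, with multiplicities $m_W$. They form a locally finite family of projective varieties.

Take $x\notin e^\perp$. Apply numerical intersection theory [Kl, Ch. I] on a proper closed subscheme of $Z(L^\flat)$ containing a neighbourhood of $Z(L^\flat+Ox)$. It gives
$$\mathrm{Int}(L^\flat+Ox)=\sum_Wm_W\,\phi_W(x),\qquad \phi_W(x)=(\mathcal L^{\dim W-1}\cdot Z(x)\cdot W). \tag{5.3}$$
Each $\phi_W$ is a linear combination of functions $\phi_C$, so it is spherical.

Let $U\cong\mathsf F$ be the group of unitary transvections $x\mapsto x+\lambda\varpi(x,e)e$. It fixes $L^\flat$ pointwise. It therefore permutes the $W$, preserving $m_W$, with open stabilizers. The stabilizer is compact whenever $\phi_W$ is nonzero somewhere outside $e^\perp$, since $\phi_W$ has compact support.

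Fix $b$ and $\beta$, and consider those $x$ with $(x,e)\in\{b,\beta b\}$ and $L^\flat+Ox$ integral. They form a compact set modulo $U$. So only finitely many $U$-orbits of $W$ contribute to (5.3) for these $x$. Let $\phi$ be the sum of $m_W\phi_W/\operatorname{vol}(\operatorname{Stab}_UW)$ over representatives of these orbits. Then $\phi$ is spherical, and
$$\mathrm{Int}(L^\flat+Ox)=\int_U\phi(ux)\,du\qquad\text{whenever }(x,e)\in\{b,\beta b\}.$$

For $x=y+ae+be'$, write $a=(\mu+\lambda\varpi)b$ with $\mu,\lambda\in\mathsf F$. Then $t=Q(y)+2\mu b\bar b$, so $da=dt\,d\lambda$, independently of $b$. Hence $\mathrm{Int}_{b,\beta}$, $\mathrm{Int}_{b,0}$ and $\mathrm{Int}_{\beta b,0}$ are the functions attached to $\phi$ in Lemma 3.1, with $s=0$. That lemma gives (H1) and (H2). ∎

### 5.3. Type two

The values below are those given by Gross's quasi-canonical liftings [Gr]. We derive them directly, using difference divisors as Terstiege does.

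**Proposition 5.4.** *If $L$ has type 2, then $\mathrm{Int}(L)=2\nu(L)$.*

*Proof.* Write $L=\mathsf H^{r-1}\perp L_2$. On $Z(\mathsf H^{r-1})$ the orthogonal projector onto the image of $X_0^{n-2}$ is integral, so $X=X_0^{n-2}\times X'$. This identifies $Z(\mathsf H^{r-1})$ with the space $\mathcal N$ for $n=2$. It is regular of codimension $n-2$, so its equations form a regular sequence. Thus $\mathrm{Int}(L)=\mathrm{Int}(L_2)$. Also $\nu(L)=\nu(L_2)$, so we may assume $n=2$.

Now $\mathbb V$ is anisotropic, and $\mathbb L=\{Q\in O_{\mathsf F}\}$ is its unique maximal integral lattice. The form $Q$ makes $\mathbb L/\varpi\mathbb L$ an anisotropic plane.

*Step 1: points and tangent spaces.* By (a), the Dieudonné module of a $\bar k$-point is determined by its $0$-th piece $D$. This is a self-dual lattice in $\mathbb V\otimes_{\mathsf E}\breve{\mathsf E}$, and $\operatorname{Lie}_0=D/\varpi\sigma^{-1}D$, where $\sigma$ is Frobenius. The point lies on $Z(x)$ exactly when $x\in D$.

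Condition (b) says that $D$ and $\sigma D$ are adjacent in the tree of self-dual lattices. Frobenius flips the edge formed by the two self-dual lattices containing $\mathbb L$, so it moves all other vertices farther. Thus $\mathcal N$ has two points, and a reflection interchanges them.

Let $(A,\mathfrak n)$ be the completed local ring at one of them. Choose an isotropic basis $e_1,e_2$ of $D$ with $\mathbb L\otimes\breve O=\langle\varpi e_1,e_2\rangle$. Modulo $\mathfrak n^2$, the universal isotropic lift of the Hodge filtration is generated over $O\otimes A$ by $e_2+\tau e_1$, where $A=\breve O[[\tau]]$.

The obstruction (5.2) is the image of $(\iota(\varpi)-\varpi)x$ in the Lie algebra. In terms of the generator $(\iota(\varpi)-\varpi)e_1$ of $\mathcal L$, it is the isomorphism
$$\mathbb L\otimes_O\bar k\to\mathfrak n/\mathfrak n^2,\qquad e_2\mapsto-\tau,\quad \iota(\varpi)e_1\mapsto-\varpi .$$
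Write $f_x$ for an equation of $Z(x)$. We read off three facts.

- (i) $I(\mathbb L)=\mathfrak n$.
- (ii) For primitive $x\in\mathbb L$ we have $(f_x,\varpi)=\mathfrak n$, since $x$ is anisotropic modulo $\varpi$.
- (iii) If $g\in\mathrm{SU}(\mathbb V)$ has eigenvalues $\zeta^{\pm1}$ on $\mathbb L\otimes\bar k$, it multiplies $\tau$ by $\zeta^{\pm2}$ modulo $\mathfrak n^2$. Indeed, the isomorphism is equivariant up to a scalar, and $g$ fixes $\varpi$.

*Step 2: degrees.* Let $x\in\mathbb L$ be primitive. We claim that $A/(f_{\varpi^ax})$ has degree $1+q+\dots+q^a$ over $\breve O$.

It is finite flat by Lemma 5.1(2). The generic fibre of $Z(\varpi^ax)$ lies in one fibre of the period map, so it is reduced and lies in one isogeny class. This class is nonempty by (ii). The geometric points of $Z(\varpi^ax)^{\rm rig}$ thus correspond to the self-dual lattices containing $\varpi^ax$ in the split plane $\operatorname{Hom}_{\mathsf E}(V_pX_0,V_pX)$. Every such lattice occurs: the closed conditions in (a) and (b) hold by flatness, and the open one holds because $D\neq\sigma D$.

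In the split plane choose $x'\perp x$ with $Q(x')=-Q(x)$. The self-dual lattices in which $\varpi^ix$ is primitive are
$$\langle\varpi^ix,\ \varpi^{-i-1}(x+cx')\rangle,\qquad c\in O/\varpi^{2i+1},\quad c\bar c\equiv1\pmod{\varpi^{2i+2}} .$$
There are $2q^i$ of them. Sum over $i\leq a$. The reflection fixing $x$ shows that the total is shared equally by the two points of $\mathcal N$. This proves the claim.

*Step 3: intersections.* Write $f_{\varpi^ax}=d_0(x)\cdots d_a(x)$. By Step 2, $d_a(x)$ has order $q^a$ in $\bar k[[\tau]]$.

Let $a\geq1$ and $f=f_{\varpi^{a-1}x}$. By (5.2), $(d_a,f)=(\varpi,f)$. So up to a unit $d_a=\varpi+hf$. Comparing orders in $\bar k[[\tau]]$ shows $h\in\mathfrak n$. Hence, again up to a unit,
$$d_a(x)=\varpi-\gamma_a(x)\,\tau^{q^a},\qquad\gamma_a(x)\in A^\times . \tag{5.4}$$

For any basis $x,y$ of $\mathbb L$, we claim that
$$\operatorname{length}A/(d_i(x),d_j(y))=q^{\min(i,j)} .$$
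This follows at once from (i), (ii) and (5.4), except when $i=j\geq1$. In that case use induction on $i$. The lengths for all index pairs up to $(i,i)$ add up to the length of $A/I(\varpi^i\mathbb L)$. So the remaining length does not depend on the basis.

The group $\mathrm{SU}(\mathbb V)$ surjects onto the rotation group of $\mathbb L/\varpi\mathbb L$, of order $q+1$. We may therefore take $y=gx$ with $\zeta\ne\pm1$. By (iii),
$$\gamma_i(y)/\gamma_i(x)\equiv\zeta^{\pm2q^i}\not\equiv1\pmod{\mathfrak n}.$$
So $(d_i(x),d_i(y))=(\varpi,\tau^{q^i})$, which proves the claim.

Every integral lattice has the form $L=\langle\varpi^ax,\varpi^by\rangle$ for some basis $x,y$ of $\mathbb L$. Thus
$$\mathrm{Int}(L)=2\sum_{i\le a,\ j\le b}q^{\min(i,j)} .$$
The lattices between $L$ and $\mathbb L$ are $\langle\varpi^ix,\ cx+\varpi^{b-j}y\rangle$, with $i\le a$, $j\le b$ and $c\in O/\varpi^i$ killed by $\varpi^j$. So the sum is $\nu(L)$. ∎

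This completes the proof of Theorem 2.

## 6. Split places

Let $v\in R$, and let $\mathfrak o\supset\mathfrak p$ be the integers of $F_v$ and their maximal ideal. Write elements of $V_v^r$ as pairs $(x^+,x^-)$ of $n\times r$ and $r\times n$ matrices. The group $H(F_v)=\mathrm{GL}_n(F_v)$ acts by $(hx^+,x^-h^{-1})$. The Gram matrix is $x^-x^+$, up to transposition.

Removing bad local terms by a choice of test functions is a theme of [YZZ]. Our choice uses the characters of congruence subgroups studied by Howe and Rodier [Ro].

### 6.1. The test functions

There are two partial Fourier transforms to $\mathcal S(M_n(F_v))$:
$$\mathcal F^+\phi\begin{pmatrix}y\\x^-\end{pmatrix}=\int\phi(x^+,x^-)\psi(\operatorname{tr}yx^+)\,dx^+,$$
$$\mathcal F^-\phi\begin{pmatrix}x^+&y\end{pmatrix}=\int\phi(x^+,x^-)\psi(\operatorname{tr}x^-y)\,dx^- .$$
They give the usual linear models of the Weil representation. In each, $G(F_v)$ and $H(F_v)$ act by normalized translations on opposite sides.

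Put $K(j)=1+\mathfrak p^jM_n(\mathfrak o)$. Let $J$ be a nilpotent Jordan block of size $r$, and put
$$B=\begin{pmatrix}0&J\\1_r&0\end{pmatrix}.$$
A permutation conjugates $B$ to a nilpotent Jordan block of size $n$.

For large $m$, choose $\delta$ so that $\psi(\delta\,\cdot)$ has conductor $\mathfrak p^{2m}$. Then $\chi(h)=\psi(\delta\operatorname{tr}B(h-1))$ is a character of $K(m)/K(2m)$. Put $K'=K(2m-1)$, and define
$$\mathcal F^+\phi_{1v}=\chi\,1_{K'},\qquad \mathcal F^-\phi_{2v}=\chi^{-1}1_{K'} .$$
Both functions transform under $K'$ by $\chi$. Fourier inversion shows that on their supports, after scaling $x^\pm$ by fixed nonzero constants, the following congruences hold modulo $\mathfrak p$:
$$\phi_{1v}:\ \ x^+\equiv\begin{pmatrix}0\\1_r\end{pmatrix},\ x^-\equiv\begin{pmatrix}0&1_r\end{pmatrix};\qquad \phi_{2v}:\ \ x^+\equiv\begin{pmatrix}1_r\\0\end{pmatrix},\ x^-\equiv\begin{pmatrix}1_r&0\end{pmatrix}. \tag{6.1}$$
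In particular, the Gram matrix is invertible on the supports of $\phi_{1v}$, of $\phi_{2v}$ and of $\phi_{1v}\otimes\bar\phi_{2v}$.

**Lemma 6.1.** *For large $m$ there are $\varphi_{1v},\varphi_{2v}\in\pi_v$ with $\mathfrak Z_v^\natural(\bar\varphi_{1v},\varphi_{2v},\phi_{1v}\otimes\bar\phi_{2v})\ne0$.*

*Proof.* In either linear model, $\mathcal S(\mathrm{GL}_n(F_v))$ is the regular representation. So $(\mathcal S(\mathrm{GL}_n(F_v))\otimes\bar\pi_v)_{G(F_v)}$ is irreducible and tempered, hence generic. The form $\mathfrak Z_v^\natural$ is nonzero on it, as one sees from the characteristic function of a small subgroup.

By (Q1), this module maps isomorphically to $\Theta_v$, and $\mathfrak Z_v^\natural$ is nondegenerate. As $\varphi$ varies, the images of $\phi_{iv}\otimes\bar\varphi$ fill the $(K',\chi)$-eigenspace of $\Theta_v$, for each $i$. The form is nondegenerate on this eigenspace. It remains to see that the eigenspace is nonzero.

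After a permutation, $\chi(h)=\psi(\delta\sum h_{i,i+1})$. Conjugate $K(m)$ by $\operatorname{diag}(1,\delta^{-1},\dots,\delta^{1-n})$. The resulting group is the product of its upper unipotent part and its lower triangular part. On the first, $\chi$ becomes the Whittaker character. The second lies in $K(m)$, and $\chi$ becomes trivial on it.

Take a Whittaker function $W$ with $W(1)\neq0$, and take $m$ so large that $K(m)$ fixes it. Projecting $W$ to the eigenspace of the conjugated group does not change $W(1)$. So that eigenspace is nonzero. ∎

### 6.2. Vanishing of the local height

**Proposition 6.2.** *In (Q4), use the functions $\phi_{iv}$ above and level $K_v=K(2m)$. Then $I_w=0$ for both places $w$ above $v$.*

*Proof.* Since $v\in\heartsuit$, after an unramified base change $X_K$ has a regular flat projective model $\mathcal X$ at $w$ [RSZ, Theorem 4.5]. It carries a one-dimensional $\mathfrak o$-divisible group $\mathcal G$ of height $n$ with a Drinfeld level structure
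$$\eta:(\mathfrak o/\mathfrak p^{2m})^n\to\mathcal G[\mathfrak p^{2m}].$$
The group $\mathrm{GL}_n(\mathfrak o)$ acts through $\eta$. The source of $\eta$ consists of column vectors at one place above $v$, and of row vectors at the other. Consider the first place.

For primitive $\xi$, let $Y_\xi$ be the locus $\eta(\xi)=0$ in the special fibre $Y$. These closed sets cover $Y$, because $\mathcal G$ is nowhere étale on $Y$. Let $c_1,c_2$ be the Zariski closures of the two cycles.

*The closures are disjoint.* At a point of the special cycle attached to $x$, the rescaled matrix $x^-$ defines a homomorphism $\mathcal G\to(F_v/\mathfrak o)^r$. It extends over the valuation ring by Tate's theorem. The target is étale. So if the point specializes into $Y_\xi$, then $x^-\xi\equiv0$.

By (6.1), $c_1$ meets $Y_\xi$ only if $\xi\equiv\binom*0$ modulo $\mathfrak p$. Likewise $c_2$ meets $Y_\xi$ only if $\xi\equiv\binom0*$. So $c_1$ and $c_2$ are disjoint.

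*The class of $c_1$ vanishes on every $Y_\xi$.* We may assume $\xi\equiv\binom*0$. Then $\xi$ and $B\xi$ are independent modulo $\mathfrak p$. Choose an integral row vector $\lambda$ with $\lambda\xi=0$ and $\lambda B\xi=1$.

For $a\in\mathfrak p^{2m-1}$, the element $h=1+a\xi\lambda$ lies in $K'$. It acts trivially on $Y_\xi$, since $\eta\circ h=\eta$ there. But it multiplies $c_1$ by $\chi(h)^{\pm1}=\psi(\pm\delta a)$, which is not $1$ for suitable $a$. So the class of $c_1$ restricts to zero on $Y_\xi$.

*The class of $c_1$ vanishes on $\mathcal X$.* By Deligne's theorem, $H^i$ of a proper scheme over a finite field has weights at most $i$. Hence $H^{2r-1}(\bar Y)$ has weights less than $2r$. By Mayer–Vietoris, so does the kernel of $H^{2r}(\bar Y)\to\bigoplus_\xi H^{2r}(\bar Y_\xi)$. Proper base change and Hochschild–Serre then show that
$$H^{2r}(\mathcal X,\mathbb Q_\ell(r))\to\bigoplus_\xi H^{2r}(\bar Y_\xi,\mathbb Q_\ell(r))$$
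is injective.

When one of two extensions to a regular model has zero class, Beilinson's local index equals their intersection number [LL1, Appendix B]. Here they are disjoint, so $I_w=0$.

At the other place, use row vectors and $x^+$, and exchange $c_1$ with $c_2$. The closure $c_2$ meets $Y_\xi$ only if $\xi\equiv(0\ \ *)$. Then $\xi B\equiv(*\ \ 0)$ is independent of $\xi$, and the same argument applies. ∎

## 7. Proof of Theorem 1

**Test data.** In (A) we may replace $R$ by its split places in $\heartsuit$. Indeed, this enlarges the Hecke algebra, and pullback to deeper level is injective on Chow groups with rational coefficients. In (B), choose any $R$ as in §2, away from the prime $\ell$ used to define the height.

At $v\in R$ take the data of Lemma 6.1. Elsewhere take $\phi_v^0$ and new vectors. Apply the operators $s_i$ of (Q4), and call the results $\phi_1,\phi_2$. Put
$$\mathcal B(\varphi_1,\phi_1;\varphi_2,\phi_2)=\frac{C_r^{[F:\mathbb Q]}}{b_{2r}(0)}\prod_{v<\infty}\mathfrak Z_v^\natural(\bar\varphi_{1v},\varphi_{2v},\phi_{1v}\otimes\bar\phi_{2v}).$$
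This is an invariant form on the irreducible module $\Theta=\bigotimes'_v\Theta_v$, and it is nonzero on our data. The incoherent Eisenstein series vanishes at $s=0$, so (Q3) gives $L(\frac12,\pi)=0$.

**Ramified places.** Let $w$ lie over a ramified $v$. We pass from Theorem 2 to $I_w$ by the counting argument of [LL1, §8]. Both $I_w$ and $\mathfrak E_w$ transform in the same way under the Siegel parabolic. So the Iwasawa decomposition reduces us to $g_1=g_2=1$ at the nonsplit places above $p$.

Since the model is smooth, the local index is the intersection number of any extensions of the cycles. Extend them by derived intersections of special divisors. These meet only in the supersingular locus. Apply (5.1) and the local Siegel–Weil formula, which defines the normalization of the height. We get
$$I_w=\sum_T\mathrm{Int}(L_T)\log q\cdot W_{T_0,v}(0)\prod_{v'\neq v}W_{T,v'}(0).$$
Here $T$ runs over the Gram matrices of bases of $\mathbf V$ with diagonal blocks $T_1,T_2$. The lattice $L_T\subset\mathbb V$ has Gram matrix $T$, and $T_0$ is a Gram matrix of $\Lambda_v$. Theorem 2 says that
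$$\mathrm{Int}(L_T)\log q\cdot W_{T_0,v}(0)=W'_{T,v}(0).$$
Hence $I_w=\mathfrak E_w$.

**The global identity.** For $\phi\in\mathcal S(V_f^r)$, define a holomorphic cusp form $f_\phi\in\pi$ by requiring
$$\int\varphi\,\bar f_\phi=\mathcal B(\varphi_1,\phi_1;\varphi,\phi)$$
for all $\varphi\in\pi$ of lowest weight. The map $\phi\mapsto f_\phi$ is $G(\mathbb A_f)$-equivariant. For $K^R$-invariant $\phi$ and $t\in\mathbb T^R$, we have $f_{t\phi}=\chi_\pi(t)f_\phi$.

By weak approximation, we can choose a fundamental domain $\mathfrak F\subset G(\mathbb A^R)$ for $G(F)\backslash G(\mathbb A)$ modulo a compact open subgroup fixing our data. Sum the local identities from (Q4), Proposition 6.2 and the preceding step, and apply (Q3). The Eisenstein series coming from $S$ contribute multiples of $L(\frac12,\pi)=0$. For $T>0$ and $g\in G(\mathbb A^R)$ we obtain
$$\int_{\mathfrak F}\bar\varphi_1(g_1)\sum_{T_1>0}\big\langle Z_{T_1}(g_1,\phi_1),Z_T(g,\phi_2)\big\rangle^\natural\,dg_1=L'(\tfrac12,\pi)\,\overline{f_{\phi_2,T}(g)}, \tag{7.1}$$
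where $f_{\phi,T}$ is the $T$-th Fourier coefficient of $f_\phi$.

**Proof of (A).** Since $f_{\phi_2}\ne0$, there are $T>0$ and $g\in G(\mathbb A^R)$ with $f_{\phi_2,T}(g)\neq0$. Let $t\in\mathbb T^R\setminus\mathfrak m$. We claim that (7.1) holds with $t\phi_2$ in place of $\phi_2$.

With a general $\phi$ in place of $\phi_2$, both sides depend only on the restriction of $g_f\phi$ to $\{x:T(x)=T\}$. On that set, $g_ft\phi_2$ agrees with a linear combination of $G(\mathbb A_f^R)$-translates of $\phi_2$. This follows from (Q2) at split and inert places, and from Lemma 4.2 at ramified places. The identity holds for each translate, which proves the claim.

The right side for $t\phi_2$ is nonzero, because $\chi_\pi(t)\ne0$. Heights depend only on rational equivalence. So the class $tZ_T(g,\phi_2)=Z_T(g,t\phi_2)$ is nonzero in $\mathrm{CH}^r(X_K)^0_{\mathbb C}$ for every $t\notin\mathfrak m$.

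Thus $Z_T(g,\phi_2)$ survives localization at $\mathfrak m$. Localization commutes with extension of scalars from $\overline{\mathbb Q}$ to $\mathbb C$, and the transition maps in the colimit are injective. This proves (A).

**Proof of (B).** By (6.1), the generating series of $\phi_1$ and $\phi_2$ have only terms with $T>0$ on $G(\mathbb A^R)$. Under modularity, the left side of (7.1) is $\langle\Theta_{\phi_1}(\varphi_1),Z_T(g,\phi_2)\rangle^\natural$. Sum over $T$ and integrate against $\varphi_2(g)$. This gives
$$\langle\Theta_{\phi_1}(\varphi_1),\Theta_{\phi_2}(\varphi_2)\rangle^\natural=L'(\tfrac12,\pi)\,\mathcal B(\varphi_1,\phi_1;\varphi_2,\phi_2)$$
for our data, on which $\mathcal B\ne0$.

The arithmetic theta lift factors through $\Theta$. Both the height and $\mathcal B$ are therefore invariant sesquilinear forms on the irreducible admissible $H(\mathbb A_f^\ell)$-module $\Theta^{K_\ell}$. By Schur's lemma they are proportional, so the formula holds for all data.

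If $L'(\frac12,\pi)\neq0$, the map $\Theta\to\varinjlim_K\mathrm{CH}^r(X_K)^0_{\mathbb C}$ is nonzero, hence injective. ∎

## References

- **[Chi]** Z. Chi, *Spherical representations of unitary groups at ramified places and the arithmetic inner product formula*, arXiv:2602.02492.
- **[CY]** S. Cho and T. Yamauchi, *A reformulation of the Siegel series and intersection numbers*, Math. Ann. 377 (2020).
- **[Gr]** B. Gross, *On canonical and quasi-canonical liftings*, Invent. Math. 84 (1986).
- **[HLSY]** Q. He, C. Li, Y. Shi and T. Yang, *A proof of the Kudla–Rapoport conjecture for Krämer models*, Invent. Math. 234 (2023).
- **[How]** B. Howard, *Linear invariance of intersections on unitary Rapoport–Zink spaces*, Forum Math. 31 (2019).
- **[Kl]** S. Kleiman, *Toward a numerical theory of ampleness*, Ann. of Math. 84 (1966).
- **[KR]** S. Kudla and M. Rapoport, *Special cycles on unitary Shimura varieties II: global theory*, J. Reine Angew. Math. 697 (2014).
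- **[LL1]** C. Li and Y. Liu, *Chow groups and L-derivatives of automorphic motives for unitary groups*, Ann. of Math. 194 (2021), 817–901.
- **[LL2]** C. Li and Y. Liu, *Chow groups and L-derivatives of automorphic motives for unitary groups, II*, Forum Math. Pi 10 (2022); arXiv:2101.09485.
- **[LZ]** C. Li and W. Zhang, *Kudla–Rapoport cycles and derivatives of local densities*, J. Amer. Math. Soc. 35 (2022).
- **[Liu1]** Y. Liu, *Arithmetic theta lifting and L-derivatives for unitary groups, I*, Algebra Number Theory 5 (2011).
- **[Liu2]** Y. Liu, *Theta correspondence for almost unramified representations of unitary groups*, J. Number Theory 230 (2022).
- **[Luo]** Y. Luo, *Kudla–Rapoport conjecture for unramified maximal parahoric level*, arXiv:2504.18528.
- **[MVW]** C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291 (1987).
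- **[Ro]** F. Rodier, *Modèle de Whittaker et caractères de représentations*, in Lecture Notes in Math. 466 (1975).
- **[RSZ]** M. Rapoport, B. Smithling and W. Zhang, *Arithmetic diagonal cycles on unitary Shimura varieties*, Compos. Math. 156 (2020).
- **[RZ]** M. Rapoport and T. Zink, *Period spaces for p-divisible groups*, Ann. of Math. Studies 141 (1996).
- **[Sh1]** G. Shimura, *Euler products and Eisenstein series*, CBMS Regional Conference Series 93 (1997).
- **[Sh2]** G. Shimura, *Arithmeticity in the theory of automorphic forms*, Math. Surveys Monogr. 82 (2000).
- **[Yao]** H. Yao, *A Kudla–Rapoport formula for exotic smooth models of odd dimension*, arXiv:2404.14431.
- **[YZZ]** X. Yuan, S.-W. Zhang and W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184 (2013).
- **[Zh]** W. Zhang, *Weil representation and arithmetic fundamental lemma*, Ann. of Math. 193 (2021).
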